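\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ch{\mathop{\rm Ch}\nolimits}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\def\cZ{{\cal Z}}
\def\sA{{\sf A}}
\def\sB{{\sf B}}
\def\qed{\hfill$\square$\medskip}

\title{Quasi-local unravelings and an area law\\
for noisy quantum circuits at every noise rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional brickwork circuits of qubits with local noise of
strength $\gamma>0$, and their decompositions into pure quantum trajectories.
We group the gates into diamonds of side $m$ and choose the Kraus operators of
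each diamond by one polar decomposition. For
$m\ge C_0\gamma^{-1}\log(2/\gamma)$ we prove that the trajectories satisfy an
area law, uniformly in the size and depth of the circuit. The result holds for
arbitrary gates with depolarizing noise, and for Haar random gates with
dephasing or any other unital noise. For these models it answers a question of
Chen, Bao and Choi, with the block size they predicted up to a logarithm.
\end{abstract}

\section{Introduction}

We show that a noisy one-dimensional quantum circuit can be decomposed into
weakly entangled pure states, however weak the noise is. The rule that produces
the decomposition uses only bounded regions of space and time.

The method of quantum trajectories \cite{DCM} writes a noisy evolution as an
average of random pure states. Such a representation, called an unraveling, is
far from unique, and the cost of storing a trajectory depends on its
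entanglement. When the noise in a random circuit is unraveled by projective
measurements one observes a phase transition \cite{LCF}, \cite{SRN}. For strong
noise the entanglement of an interval stays bounded (area law), while for weak
noise it is proportional to the length (volume law).

Several works reduce the entanglement by optimizing the Kraus operators of each
noise channel: see \cite{VP}, \cite{Ko}, \cite{CI}, \cite{CBC}, \cite{Ci}. This
lowers the threshold but has not removed it. For Haar random gates with
dephasing, for instance, the numerical threshold in \cite{CBC} drops from about
$0.168$ to about $0.085$. The rigorous area laws for such trajectories that we
know of come from percolation, as in \cite{Ah} and \cite{SRN}, and need noise
above a fixed level.

In the last section of \cite{CBC}, Chen, Bao and Choi ask whether the threshold
can be pushed to zero by unraveling many noise channels jointly. They propose to
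merge all gates and channels in a diamond of side $m$ into one channel on $2m$
qubits. They expect a suitable unraveling of this channel to have threshold
$O(1/m)$, and they leave its construction open.

We construct such an unraveling. Let $S_X$ be the entanglement entropy of an
interval $X$ in a trajectory, let $\lambda_1\ge\lambda_2\ge\dots$ be the
eigenvalues of the reduced state, and let $\langle\cdot\rangle$ denote the
average with the Born probabilities and over the gates, if these are random. We
prove that, for $m\ge C_0\gamma^{-1}\log(2/\gamma)$,
\begin{equation}\label{intro}
\langle S_X\rangle\le 26\,m,\qquad
\Big\langle\sum_{j>2^{12mk}}\lambda_j\Big\rangle\le e^{-\gamma mk/800},
\quad k\ge1,
\end{equation}
for every size, depth and interval. Thus the threshold at scale $m$ is
$O(m^{-1}\log m)$. The Kraus operators of a diamond depend only on the data in
that diamond and are computed in time $2^{O(m)}$. An example shows that the
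resulting entropy bound $O(\gamma^{-1}\log(2/\gamma))$ is optimal up to the
logarithm.

A circuit of depth $t$ creates entanglement $O(t)$, and under depolarizing noise
the state of $n$ qubits is close to maximally mixed after
$O(\gamma^{-1}\log n)$ layers \cite{ABIN}. These two facts point only to a bound
of order $\gamma^{-1}\log n$, and they give no local rule. The simulation
methods of \cite{NJF} and \cite{AGLLV} work at small noise, but they use
expansions of the density matrix and produce no pure trajectories.

Section \ref{sec-not} fixes the notation. In section \ref{sec-constr} we use a
conditional form of the entropy argument of \cite{ABIN} to show that, for a
typical input, a large diamond is close to a channel that factorizes over its
corners. We then take the Kraus operators of the diamond as close as possible to
those of the factorized channel.

In section \ref{sec-area} we prove \eqref{intro}. Percolation cannot be applied
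directly, because the errors of the approximation add coherently and are not
random events. We work instead with the antisymmetric part of two copies of a
trajectory, a form of the concurrence \cite{Wo}. This quantity has no
normalizing denominator, and every term of its expansion cancels unless a long
chain of errors is present. Duplicating a system to obtain such cancellations is
a classical device in strong coupling expansions, see e.g. \cite{OS}. Splitting
each tensor into a simple part and a remainder, followed by a Peierls estimate,
was used by McGinley, Ho and Malz \cite{MHM} in the opposite regime, to bound
entanglement from below.

Some questions remain. Our proof needs unital noise, so amplitude damping is not
covered. We do not know whether the logarithm in the block size can be removed,
and we prove no lower bound on that size. Finally, we show that the trajectories
are close to matrix product states of polynomial bond dimension, but we do not
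analyze how errors accumulate in a particular truncation algorithm.

\section{Notations, preliminaries and basic assumptions}\label{sec-not}

\subsection{Noisy circuits}

We consider $n$ qubits on a ring, initially in a pure product state. Each layer
of the circuit consists of $n/2$ two-qubit unitary gates on neighboring qubits,
and successive layers use alternate bonds. After each gate, both qubits pass
through a one-qubit channel $\cN$.

We write $\pi$ for the maximally mixed state of any system, and call a channel
unital if it preserves $\pi$. On one qubit, $\cD(\rho)=\pi\tr\rho$ is complete
depolarization and $\cZ(\rho)=\frac12(\rho+Z\rho Z)$ is complete dephasing. The
following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
There are $\gamma\in(0,1]$ and a unital one-qubit channel $\cM$ such that one of
the following holds.
\begin{itemize}
\item[(a)] The gates are arbitrary and $\cN=(1-\gamma)\cM+\gamma\cD$.
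\item[(b)] The gates are independent and Haar distributed, and
$\cN=(1-\gamma)\cM+\gamma\cZ$.
\end{itemize}
\end{hypothesis}

The symbol $\E$ denotes expectation over the gates. It can be ignored in case
(a).

\begin{remark}\begin{em}
The choice $\cM={\rm id}$ gives the usual depolarizing and dephasing models.
Every unital qubit channel is a Pauli channel up to unitaries before and after
it \cite{KR}, and these can be absorbed in Haar gates. Hence (b) covers every
unital channel that is not unitary, with $\gamma$ equal to twice the second
largest Pauli probability. Case (a) includes open chains, by taking identity
gates on one bond.
\end{em}\end{remark}

\subsection{Blocks}

We fix an even integer $m=2h$ and assume $n=2mN$ with $N\ge3$. The gates are
labeled by the pairs $(i,j)\in\mathbb Z^2$ with $i+j>m$, modulo $(n/2,-n/2)$.
Gate $(i,j)$ lies in layer $i+j-m$ and acts on qubits $i-j$ and $i-j+1$. Its two
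outputs, called wires, go to the gates $(i+1,j)$ and $(i,j+1)$. The noise on a
wire is counted with the gate that the wire leaves.

The \emph{block} $v=(a,b)$ consists of the gates in
$(am,(a+1)m]\times(bm,(b+1)m]$, and its \emph{row} is $a+b+1$. Each row has $N$
blocks, acting on disjoint sets of $2m$ consecutive qubits. We write $\Lambda_v$
for the channel of block $v$. Blocks in rows $2,3,\dots$ are full diamonds, and
those in row $1$ are upper halves of diamonds. In row $1$ we include the initial
state in the block, so that $\Lambda_v$ is a state, regarded as a channel with
one-dimensional input.

The distance $d$ between blocks is the $\ell^\infty$ distance in $(a,b)$, modulo
$(N,-N)$. At most $25$ blocks lie within distance $2$ of a given one. Within a
row, $d$ is the distance along the ring of $N$ blocks.

Inside a block we use local coordinates $(i,j)\in(0,m]^2$. We divide the block
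into the \emph{bottom} square $(0,h]^2$, the \emph{top} square $(h,m]^2$ and two
\emph{side} squares. The wires entering or leaving a full block form eight
\emph{bundles} of $h$ wires. Two bundles enter the bottom square, two leave the
top square, and each side square has one incoming and one outgoing bundle. From
the coordinates one reads that
\begin{equation}\label{bundles}
\begin{array}{l}
\text{a bundle joining two blocks goes either from a side square to a bottom}\\
\text{square, or from a top square to a side square.}
\end{array}
\end{equation}

\subsection{Unravelings}

An \emph{unraveling at scale $m$} is a choice, for every block, of a finite
Kraus family
$$
\Lambda_v(\rho)=\sum_{\alpha_v}K_{v,\alpha_v}\,\rho\,K_{v,\alpha_v}^*.
$$
Fix a number $r$ of rows. A record $\alpha=(\alpha_v)$ gives one index to each
block in the first $r$ rows. Composing the corresponding operators gives a
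vector $\psi(\alpha)$ of the $n$ qubits, and
$\sum_\alpha|\psi(\alpha)\rangle\langle\psi(\alpha)|$ is the state produced by
these rows. The record has Born probability $p(\alpha)=\|\psi(\alpha)\|^2$, and
it can be sampled one block at a time.

For an arc $X$ of the ring, let $\lambda_1\ge\lambda_2\ge\dots$ be the
eigenvalues of the reduced state of $\psi(\alpha)/\|\psi(\alpha)\|$ on $X$. We
set $S_X=-\sum_j\lambda_j\log_2\lambda_j$ and
$\langle f\rangle=\E\sum_\alpha p(\alpha)f(\alpha)$.

\subsection{Entropy and purifications}

For a state $\rho$ of a set $J$ of qubits and another system $R$, let
$$
\Delta(J|R)=|J|-S(JR)+S(R),
$$
with entropies in bits. This is the relative entropy of $\rho$ with respect to
$\pi_J\otimes\rho_R$. We use the following facts, for which see \cite{Wa} and,
for (E4), \cite{Be}.
\begin{itemize}
\item[(E1)] $0\le\Delta(J|R)\le2|J|$ and
$\Delta(JJ'|R)=\Delta(J|R)+\Delta(J'|JR)$.
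\item[(E2)] $\Delta(J|R)$ is convex in $\rho$. It does not increase under a
unital channel on $J$, nor under any channel on $R$.
\item[(E3)] $\|\rho-\pi_J\otimes\rho_R\|_1^2\le2\Delta(J|R)$.
\item[(E4)] Let $J$ be one qubit, and let $\Delta_1,\Delta_2$ be the values of
$\Delta(J|R)$ after complete dephasing of $J$ in two mutually unbiased bases.
Then $\Delta_1+\Delta_2\le\Delta(J|R)$.
\item[(E5)] Let $\Omega^0$ purify a state $\rho^0$, with an environment of
dimension at least that of the system. Then every state $\rho$ has a
purification $\Omega$ in the same space with
$\|\Omega-\Omega^0\|^2\le\|\rho-\rho^0\|_1$.
\end{itemize}
Here (E3) is Pinsker's inequality, (E4) is the uncertainty relation with quantum
memory, and (E5) combines Uhlmann's theorem with the Fuchs--van de Graaf
inequality.

The Choi state $\Ch(\Lambda)$ is obtained by applying $\Lambda$ to half of a
maximally entangled state. If $\Lambda$ is a unital channel, so is its adjoint
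$\Lambda^*$. The state $\Ch(\Lambda^*)$ is obtained from $\Ch(\Lambda)$ by
exchanging the two factors and transposing, and these operations preserve the
trace norm.

\section{Construction of the unraveling}\label{sec-constr}

We set
\begin{equation}\label{eta}
\eta=\sqrt{12m}\;e^{-\gamma m/8},\qquad \varepsilon=4\eta,
\end{equation}
and assume in this section that $\varepsilon\le1$.

\begin{lemma}\label{decay}
Let $G_1,\dots,G_h$ be disjoint subcircuits and $J_0,\dots,J_h$ sets of wires,
with $|J_0|\le3m$. Suppose that $J_{k-1}$ is the set of inputs of $G_k$ and that
$J_k$ is a subset of its outputs. Each wire of $J_1,\dots,J_h$ carries $\cN$ or
$\cD$, and the other wires may carry any unital channels.

Start from a state of $J_0$ and an arbitrary system $R$, independent of the
gates in $G_1,\dots,G_h$. Let $\rho$ be the final state, and let $R'$ consist of
$R$ and all final wires outside $J_h$. Then
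$$
\E\,\|\rho-\pi_{J_h}\otimes\rho_{R'}\|_1\le\eta .
$$
\end{lemma}

\noindent{\bf Proof.}
Let $R_k$ consist of $R$ and the wires left behind in the first $k$ steps. We
claim that
\begin{equation}\label{onestep}
\E\,\Delta(J_k|R_k)\le(1-\gamma/2)\,\E\,\Delta(J_{k-1}|R_{k-1}).
\end{equation}
First apply all of $G_k$ except the noise on $J_k$. This is a unital channel on
$J_{k-1}$, so $\Delta$ does not increase. Next move the outputs outside $J_k$ to
the conditioning system. By (E1), $\Delta$ again does not increase.

It remains to apply the noise on $J_k=\{1,\dots,s\}$. By (E1),
$$
\Delta(J_k|R_k)=\sum_{i=1}^s\Delta(i\,|\,1,\dots,i-1,R_k).
$$
By (E2), the noise on the qubits $1,\dots,i-1$ does not increase the $i$-th
term. In case (a), convexity shows that the noise on qubit $i$ multiplies this
term by at most $1-\gamma$. In case (b), Haar invariance allows us to insert an
independent Haar one-qubit unitary before the noise on each wire of $J_k$. By
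(E4), dephasing in this random basis multiplies the term by at most $1/2$ on
average, and convexity gives the factor $1-\gamma/2$. If the wire carries $\cD$,
the term becomes zero. This proves \eqref{onestep}.

Iterating, we get
$\E\,\Delta(J_h|R')\le6m(1-\gamma/2)^h\le6m\,e^{-\gamma m/4}$. The conclusion
follows from (E3) and Jensen's inequality. \qed

We now define a \emph{reference channel} $\Lambda_v^0$ for each block.
\begin{itemize}
\item In rows $3,4,\dots$ we replace $\cN$ by $\cD$ on every wire that leaves
the bottom square or enters the top square.
\item In row $1$ we replace $\cN$ by $\cD$ on the two bundles that leave the top
square.
\item In row $2$ we take $\Lambda_v^0=\Lambda_v$.
\end{itemize}

\begin{lemma}\label{reference}
Let $v$ be a block outside row $2$.
\begin{itemize}
\item[(i)] $\Lambda_v^0$ is the tensor product of the following maps: the trace
on each bundle entering the bottom square; the preparation of $\pi$ on each
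bundle leaving the top square; and, for each side square, a channel from its
incoming to its outgoing bundle. In row $1$ there are no incoming bundles and
the two side channels are states.
\item[(ii)] $\E\,\|\Ch(\Lambda_v)-\Ch(\Lambda_v^0)\|_1\le2\eta$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Consider first a row $\ge3$. In $\Lambda_v^0$ the bottom square is trace
preserving and its outputs are discarded. The top square is unital and receives
$\pi$. No wire joins the two side squares. This gives (i).

Let $\Lambda_v^-$ be the channel in which the replacement is made only on the
wires leaving the bottom square. We apply Lemma \ref{decay} to $\Lambda_v^-$,
with its input maximally entangled with $R$. We take for $J_k$ the inputs of the
square $(k,m]^2$, and for $G_k$ the gates with $\min(i,j)=k$. Then $J_h$ is the
set of inputs of the top square. Since the top square is a channel, it does not
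increase trace distances, and so
$$
\E\,\|\Ch(\Lambda_v^-)-\Ch(\Lambda_v^0)\|_1\le\eta.
$$
The adjoint $\Lambda_v^*$ is the same diamond read backwards, with inverse gates
and noise $\cN^*$. It also satisfies Hypothesis \ref{hyp}. The same argument,
with top and bottom exchanged, gives
$\E\,\|\Ch(\Lambda_v^*)-\Ch((\Lambda_v^-)^*)\|_1\le\eta$. Hence
$\E\,\|\Ch(\Lambda_v)-\Ch(\Lambda_v^-)\|_1\le\eta$, and (ii) follows.

Now let $v$ be in row $1$. The two side bundles depend only on the gates with
$i\le h$ and on those with $j\le h$, respectively. Since $i+j>m$, these two sets
of gates are disjoint and act on disjoint initial qubits. The two bundles are
therefore in a product state, which gives (i).

For (ii) we apply Lemma \ref{decay} with $J_0$ the $2m$ initial qubits, $G_k$
the $k$-th layer of the block, and $J_k$ its outputs other than the two extreme
ones. The wires left behind form the two side bundles. The remaining layers are
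a unital channel from $J_h$ to the two top bundles, and (ii) follows. \qed

Let $v$ be outside row $2$. We choose Kraus operators $K^0_{v,\alpha}$ of
$\Lambda_v^0$ that respect the factorization in (i). Each of them is a tensor
product of the following \emph{factors}:
\begin{itemize}
\item a basis bra for each bottom bundle;
\item a basis ket, multiplied by $2^{-h/2}$, for each top bundle;
\item a Kraus operator of each side channel.
\end{itemize}
Adding zero operators if needed, we use exactly $16^m$ indices. Set
$V_v^0=\sum_\alpha K^0_{v,\alpha}\otimes|\alpha\rangle$.

Applied to half of a maximally entangled state, the isometry $V_v^0$ gives a
purification of $\Ch(\Lambda_v^0)$. Every purification of $\Ch(\Lambda_v)$ in
the same space arises in this way from an isometry
$V_v=\sum_\alpha K_{v,\alpha}\otimes|\alpha\rangle$, where $(K_{v,\alpha})$ is a
Kraus family of $\Lambda_v$. We choose the closest purification, as a measurable
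function of the gates of $v$. By (E5) and Lemma \ref{reference}, the difference
$Y_v=V_v-V_v^0$ satisfies
\begin{equation}\label{small}
0\le Y_v^*Y_v\le4,\qquad \E\tr(\pi\,Y_v^*Y_v)\le2\eta .
\end{equation}

In row $2$ we take any Kraus family depending measurably on the gates of the
block, and we set $K^0_{v,\alpha}=K_{v,\alpha}$ and $V_v^0=V_v$. The families
$(K_{v,\alpha})$ define our unraveling.

\begin{remark}\begin{em}
The construction is explicit. Start from any Kraus family $(L_\beta)$ of
$\Lambda_v$ with $16^m$ indices, and form the matrix
$M_{\alpha\beta}=\tr(K_{v,\alpha}^{0\,*}L_\beta)$. Then
$K_{v,\alpha}=\sum_\beta u_{\alpha\beta}L_\beta$, where the unitary $u$
maximizes ${\rm Re}\sum_{\alpha,\beta}u_{\alpha\beta}M_{\alpha\beta}$. It is
given by the polar decomposition of $M$.
\end{em}\end{remark}

Estimate \eqref{small} says that $Y_v$ is small on a typical input. It need not
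be small in operator norm. The next lemma shows that products of these errors
are nevertheless exponentially small in the circuit.

\begin{lemma}\label{products}
Let $F$ be a set of blocks in the first $r$ rows, none of them in row $2$. Place
$Y_v$ at each $v\in F$, and either $V_v$ or $V_v^0$ at every other block. Let
$\Phi$ be the resulting vector of the qubits and all the environments. Then
$$
(\E\,\|\Phi\|^2)^{1/2}\le(2\varepsilon^{1/50})^{|F|}.
$$
\end{lemma}

\noindent{\bf Proof.}
Choose greedily $F'\subset F$ with mutual distances at least $3$ and
$|F'|\ge|F|/25$. For $v\in F\setminus F'$ write $Y_v=V_v-V_v^0$ and expand. This
gives at most $2^{|F|}$ terms. By Minkowski's inequality it is enough to prove
\begin{equation}\label{sparse}
\E\,\|\Phi\|^2\le\varepsilon^{|F'|}
\end{equation}
when the operators $Y_v$ occur exactly on $F'$.

Tracing out the environments, we see that $\|\Phi\|^2$ is the trace of the
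output of a circuit of completely positive maps. Outside $F'$ these maps are the
channels $\Lambda_v$ or $\Lambda_v^0$. Such a channel can be omitted if its
block precedes no element of $F'$. If $F'$ lies in row $1$, then \eqref{sparse}
follows from \eqref{small} and independence.

Otherwise we argue by induction on $|F'|$. Take $v\in F'$ in the highest row,
which is at least $3$, and let
$$
P=\{v-(a,b)\,:\,a,b\ge0,\ a+b\le2\}.
$$
If a block of $P$ precedes or equals some $v'\in F'$, then $d(v,v')\le2$,
because the row of $v'$ is not higher than that of $v$. So $v'=v$. The blocks of
$P$ can therefore be applied last.

Let $\E'$ denote expectation over the gates of $P$. The positive operator that
enters $P$ is independent of these gates. We normalize it, and call $\sigma$ the
state that then reaches the inputs of $v$. In the local coordinates of $v$, let
$J_k$ be the set of inputs of the square $(k-h,m]^2$, for $0\le k\le h$. The
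gates between $J_0$ and $J_h$ belong to $P\setminus\{v\}$, their wires carry
$\cN$ or $\cD$, and $|J_0|=3m$. Lemma \ref{decay} gives
$\E'\|\sigma-\pi\|_1\le\eta$. By \eqref{small},
$$
\E'\tr(\sigma\,Y_v^*Y_v)\le\E'\tr(\pi\,Y_v^*Y_v)+2\,\E'\|\sigma-\pi\|_1
\le4\eta=\varepsilon .
$$
Hence $\E\|\Phi\|^2\le\varepsilon\,\E\|\Phi'\|^2$, where $\Phi'$ has $V_v$ in
place of $Y_v$. This proves \eqref{sparse}. \qed

\section{The area law}\label{sec-area}

\subsection{The main result}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Suppose that
Hypothesis \ref{hyp} holds and that $m$ is an even integer with
\begin{equation}\label{mlarge}
m\ge C_0\,\gamma^{-1}\log(2/\gamma).
\end{equation}
Then, for the unraveling of section \ref{sec-constr}, for every $N\ge3$, every
number of rows and every arc $X$,
\begin{equation}\label{tail}
\Big\langle\sum_{j>2^{12mk}}\lambda_j\Big\rangle\le e^{-\gamma mk/800},
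\qquad k=1,2,\dots,
\end{equation}
and
\begin{equation}\label{area}
\langle S_X\rangle\le26\,m .
\end{equation}
\end{theorem}

The proof occupies subsections \ref{sub-two} and \ref{sub-proof}. We first
record some consequences.

\begin{remark}\begin{em}
\begin{enumerate}
\item Condition \eqref{mlarge} holds when $\gamma\ge C_0m^{-1}\log(2m)$, if
$C_0\ge2$. This is the bound on the threshold announced in the introduction.

\item To stop after exactly $t$ layers, use $r=\lfloor t/m\rfloor$ rows and
unravel the remaining partial blocks in any way. These lie in two rows, so at
most four of them meet both $X$ and its complement. Each of the four can be
implemented by teleporting at most $m$ qubits across the cut and back. Local
operations do not increase the mean entanglement, so
$\langle S_X\rangle\le34m$ at every time. In particular this bounds the mean
entanglement of formation of the noisy state.

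\item By \cite{VC}, a pure state is within squared distance
$2\sum_x\sum_{j>\chi}\lambda_j^{(x)}$ of a matrix product state of bond
dimension $\chi$, where $\lambda_j^{(x)}$ refers to the arc $\{1,\dots,x\}$. By
\eqref{tail}, a mean squared error $\delta\in(0,1)$ is thus achieved with
$\chi=2^{12m}(2n/\delta)^{O(1/\gamma)}$, whatever the depth.

\item The entropy cannot be of smaller order than $1/\gamma$ in case (a), for
any decomposition into pure states. Take $\cM={\rm id}$, let the first layer
create Bell pairs, and let all later gates be swaps. Let
$t=\lfloor1/(40\gamma)\rfloor\ge2$ and $n\ge4t$, and let $X$ be half of the
ring. After $t$ layers at least $2(t-1)$ pairs straddle the boundary of $X$.
Each has been depolarized with probability at most $1/20$, so its entropy is
less than $0.3$. Discard the other pairs, which is a local operation. The
entanglement of formation is at least the coherent information, hence at least
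$1.4\,(t-1)$.
\end{enumerate}
\end{em}\end{remark}

\subsection{A lemma on two copies}\label{sub-two}

Fix the number of rows, the arc $X$ and an integer $k\ge1$. In the last row,
remove the two runs of $2k+1$ consecutive blocks centered at the blocks that
contain the end qubits of $X$. Let $C$ be the set of output qubits of the
removed blocks, so that $|C|\le12mk$.

Each remaining block of the last row lies inside $X$ or outside $X$. We call
these two sets of blocks $\sA$ and $\sB$, and their sets of output qubits $A$
and $B$. If $\sA$ or $\sB$ is empty, the Schmidt rank across $X$ is at most
$2^{|C|}$ and \eqref{tail} is trivial. We therefore assume that both are
nonempty. They are arcs of blocks, and
\begin{equation}\label{gap}
d(\sA,\sB)\ge2k+2 .
\end{equation}

For a record $\alpha$ and a computational basis vector $c$ of $C$, let
$\psi=\psi(\alpha,c)=\langle c|\psi(\alpha)\rangle$. This is a vector of $AB$.
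Let $\cV$ be the set of blocks outside row $2$. For $F\subset\cV$, define
$\psi_F$ in the same way as $\psi$, but using
$K_{v,\alpha_v}-K^0_{v,\alpha_v}$ at $v\in F$ and $K^0_{v,\alpha_v}$ elsewhere.
Then $\psi=\sum_{F\subset\cV}\psi_F$, and
\begin{equation}\label{expansion}
\psi\otimes\psi=\sum_{U\subset\cV}\Xi_U,\qquad
\Xi_U=\sum_{F\cup F'=U}\psi_F\otimes\psi_{F'} .
\end{equation}

We call two distinct blocks of $\cV$ adjacent if their distance is at most $2$.
The connected components of a set $U\subset\cV$ are its \emph{clusters}. A
connected set is \emph{crossing} if it is within distance $2$ of $\sA$ and also
within distance $2$ of $\sB$. Finally, let $\Pi=\frac12(1-{\rm SWAP}_A)$, where
${\rm SWAP}_A$ exchanges the two copies of $A$.

\begin{lemma}\label{cancel}
If $U$ has no crossing cluster, then $\Pi\,\Xi_U=0$.
\end{lemma}

\noindent{\bf Proof.}
We first describe the network of the reference operators $K^0_{v,\alpha_v}$.
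Outside row $2$ each of them is a product of factors, and in row $2$ we count
the whole operator as one factor. Link two bundles if they are attached to the
same factor, and call the resulting connected components \emph{cells}. A cell
\emph{touches} a block if one of its bundles enters or leaves that block. We
claim that
\begin{equation}\label{cells}
\text{any two blocks touched by the same cell are within distance $2$.}
\end{equation}

Outside row $2$, only side factors have more than one bundle. By
\eqref{bundles}, a cell that involves no factor of row $2$ is therefore a single
bundle or consists of the two bundles of one side square. It touches at most one
block and two neighbors of that block.

Now consider the cell containing the eight bundles of a block $v$ of row $2$.
Factors in row $1$ have one bundle, so the cell does not continue downwards.
Upwards, it continues only through one side square of $v+(1,0)$ and one of
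$v+(0,1)$. The outgoing bundles of these two squares end in the bottom square of
$v+(1,1)$. So every block touched by this cell is within distance $1$ of $v$,
and \eqref{cells} is proved.

Let $U_A$ be the union of the clusters of $U$ that are within distance $2$ of
$\sA$. Since no cluster is crossing and \eqref{gap} holds, the sets
$$
U_A\cup\sA\qquad\text{and}\qquad(U\setminus U_A)\cup\sB
$$
are at distance greater than $2$. By \eqref{cells}, no cell touches both.

Let $\cal Q$ be the set of cells that touch $U_A\cup\sA$. For $F\subset U$,
consider the network that defines $\psi_F$. We keep the operators at the blocks
of $U$ whole, and we split all the others into their factors. The bra
$\langle c|$ is a product over bundles. Each tensor of this network then has all
its bundles in $\cal Q$ or none of them. The blocks of $U_A$ and the outputs $A$
are on the first side. The blocks of $U\setminus U_A$ and the outputs $B$ are on
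the second. Consequently
$$
\psi_F=a(F\cap U_A)\otimes b(F\setminus U_A),\qquad F\subset U,
$$
where $a(\cdot)$ is a vector of $A$ and $b(\cdot)$ is a vector of $B$. The maps
$a$ and $b$ depend on $U$ but not on $F$. After reordering the tensor factors,
$$
\Xi_U=\Big(\sum_{F\cup F'=U_A}a(F)\otimes a(F')\Big)\otimes
\Big(\sum_{F\cup F'=U\setminus U_A}b(F)\otimes b(F')\Big).
$$
The first bracket is invariant under ${\rm SWAP}_A$, which proves the lemma.
\qed

\subsection{Proof of Theorem \ref{main}}\label{sub-proof}

We set
$$
\delta=6\,\varepsilon^{1/50},\qquad\theta=200\cdot576\,\delta .
$$
By \eqref{eta}, $\theta$ is at most an absolute constant times
$m^{1/100}e^{-\gamma m/400}$. Condition \eqref{mlarge} implies
$\gamma m\ge C_0\log2$ and $\log m\le\log(\gamma m)+\gamma m/C_0$. So we can fix
$C_0$ large enough that
\begin{equation}\label{theta}
6\theta\le e^{-\gamma m/800}\le\tfrac12 .
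\end{equation}
In particular $2\varepsilon^{1/50}\le1$.

\medskip
\noindent{\it Step 1: reduction to two copies.}
Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the reduced state on $A$ of
$\psi/\|\psi\|$, where $\psi=\psi(\alpha,c)\ne0$. Then
$$
\|\Pi(\psi\otimes\psi)\|^2=\tfrac12\|\psi\|^4\Big(1-\sum_j\mu_j^2\Big)
\ge\tfrac12\|\psi\|^4(1-\mu_1)^2 .
$$
The leading Schmidt term of $\psi$ is thus a product vector $a_c\otimes b_c$
with
$$
\|\psi-a_c\otimes b_c\|^2=\|\psi\|^2(1-\mu_1)
\le\sqrt2\,\|\Pi(\psi\otimes\psi)\|.
$$
If $\psi=0$ we take $a_c\otimes b_c=0$. The vector
$\sum_ca_c\otimes b_c\otimes|c\rangle$ has Schmidt rank at most
$2^{|C|}\le2^{12mk}$ across $X$. Truncating the Schmidt decomposition gives the
best approximation of given rank, and therefore
\begin{equation}\label{reduction}
\Big\langle\sum_{j>2^{12mk}}\lambda_j\Big\rangle\le\sqrt2\;Q,\qquad
Q=\E\sum_{\alpha,c}\|\Pi(\psi\otimes\psi)\| .
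\end{equation}

\medskip
\noindent{\it Step 2: summation away from the crossing clusters.}
Let $\mathfrak G$ be the family of all crossing connected subsets of $\cV$. By
Lemma \ref{cancel}, only sets $U$ with a cluster in $\mathfrak G$ contribute to
$\Pi(\psi\otimes\psi)$ in \eqref{expansion}. Inclusion and exclusion give
\begin{equation}\label{inclusion}
\Pi(\psi\otimes\psi)=
\sum_{\emptyset\ne{\cal G}\subset\mathfrak G}(-1)^{|{\cal G}|+1}\,
\Pi\sum_{U:\ \text{each }\Gamma\in{\cal G}\text{ is a cluster of }U}\Xi_U .
\end{equation}

The inner sum is empty unless the members of $\cal G$ are at mutual distance
greater than $2$. In that case let $W$ be their union, and let $\partial W$ be
the set of blocks of $\cV\setminus W$ adjacent to $W$. The condition on $U$ is
that $W\subset U$ and $U\cap\partial W=\emptyset$. Outside $W\cup\partial W$ the
two sets in \eqref{expansion} are unconstrained, and summing over them restores
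the operators $K_{v,\alpha_v}$. So the inner sum equals
$$
\sum_{F\cup F'=W}\varphi_F\otimes\varphi_{F'},
$$
where $\varphi_F=\varphi_F(\alpha,c)$ is built with $K-K^0$ on $F$, with $K^0$
on $(W\setminus F)\cup\partial W$, and with $K$ elsewhere.

The vectors $\varphi_F(\alpha,c)$ are the components, in the basis labeled by
$(\alpha,c)$, of a vector $\Phi_F$ of the kind considered in Lemma
\ref{products}. By the Cauchy--Schwarz inequality,
$$
\E\sum_{\alpha,c}\|\varphi_F\|\,\|\varphi_{F'}\|
\le(\E\|\Phi_F\|^2)^{1/2}(\E\|\Phi_{F'}\|^2)^{1/2}
\le(2\varepsilon^{1/50})^{|F|+|F'|}\le(2\varepsilon^{1/50})^{|W|}.
$$
There are $3^{|W|}$ pairs with $F\cup F'=W$. Thus \eqref{inclusion} yields
\begin{equation}\label{Qbound}
Q\le\sum_{\emptyset\ne{\cal G}\subset\mathfrak G}\
\prod_{\Gamma\in{\cal G}}\delta^{|\Gamma|}
\le\exp\Big(\sum_{\Gamma\in\mathfrak G}\delta^{|\Gamma|}\Big)-1 .
\end{equation}

\medskip
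\noindent{\it Step 3: counting the crossing sets.}
Let $\Gamma\in\mathfrak G$ have $\ell$ elements. Its diameter is at most
$2(\ell-1)$. Hence it is within distance $2$ of a block $u\in\sA$ with
$d(u,\sB)\le2\ell+2$. By \eqref{gap} we have $\ell\ge k$.

Since $\sA$ and $\sB$ are arcs, there are at most $2(2\ell+2)$ choices of $u$.
There are then at most $25$ choices of a block of $\Gamma$ within distance $2$
of $u$. The adjacency graph has degree at most $24$. Walking around a spanning
tree, we see that at most $24^{2\ell}=576^\ell$ connected sets of size $\ell$
contain a given block. Using $100(\ell+1)\le200^\ell$ and \eqref{theta}, we
obtain
$$
\sum_{\Gamma\in\mathfrak G}\delta^{|\Gamma|}
\le\sum_{\ell\ge k}100(\ell+1)(576\,\delta)^\ell
\le\sum_{\ell\ge k}\theta^\ell\le2\theta^k\le1 .
$$
Since $e^x-1\le2x$ on $[0,1]$, \eqref{Qbound} gives $Q\le4\theta^k$. By
\eqref{reduction} and \eqref{theta},
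$$
\Big\langle\sum_{j>2^{12mk}}\lambda_j\Big\rangle
\le6\theta^k\le e^{-\gamma mk/800},
$$
which is \eqref{tail}.

\medskip
\noindent{\it Step 4: the entropy.}
Let $w_0$ be the sum of the first $2^{12m}$ eigenvalues. For $k\ge1$, let $w_k$
be the sum of the $\lambda_j$ with $2^{12mk}<j\le2^{12m(k+1)}$. Comparison with
the probabilities $2^{-(k+1)}$ gives
$-\sum_kw_k\log_2w_k\le\sum_k(k+1)w_k$. Grouping the eigenvalues, we find
$$
S_X\le(12m+1)\sum_{k\ge0}(k+1)w_k
=(12m+1)\Big(1+\sum_{k\ge1}\ \sum_{j>2^{12mk}}\lambda_j\Big).
$$
By \eqref{tail} and \eqref{theta}, the $k$-th inner sum has mean at most
$2^{-k}$. Hence $\langle S_X\rangle\le2(12m+1)\le26m$, which is \eqref{area}.
\qed

\end{document}
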